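\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\countq}{\mathsf{count}}
\newcommand{\cost}{\mathrm{cost}}

\title{The Deterministic Complexity of Learning Partitions\\ with Subset Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to learn a hidden partition of $n$ elements into at most $k$ clusters from \emph{weak subset queries}, which return the number of clusters met by a set of at most $s$ elements. The known subquadratic non-adaptive algorithms are all randomized. We show that one fixed family of $O(n\log^2 n)$ sets determines every partition, and that $\Omega(n\log n)$ sets are needed already for $k=3$. This answers the deterministic case of the question of Black, Lee, Mazumdar and Saha (NeurIPS 2024) whether linearly many non-adaptive queries suffice. For every $k\ge3$ and every $s\le n/\log^2 n$ we determine the deterministic non-adaptive complexity up to a constant factor: it is $\Theta(n^2/s)$. We also give an explicit polynomial-time algorithm with $\Ot(n^2/s)$ queries.

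Next, we allow $r\ge2$ rounds and let $\eps=1/(2^r-1)$. Black, Mazumdar and Saha (COLT 2025) showed that randomized algorithms with weak queries match deterministic algorithms with \emph{strong} queries, which reveal the whole partition of the queried set, until the linear lower bound is reached. We show that whether this survives without randomness depends on $k$. For fixed $r$ and fixed $k\ge r+2$, the deterministic complexity of weak queries is $\Theta(n+n^{1+\eps}/s^{2-\eps})$, which is polynomially worse than for strong queries. For fixed $r$ and $k\ge \max(s^3,r+2)$ it is $\widetilde\Theta(n^{1+\eps}k^{1-\eps}/s^2)$, the same as for strong queries.
\end{abstract}

\tableofcontents

\section{Introduction}

Recovering a partition from questions about small groups of elements is a basic task in clustering and entity resolution. There is a hidden partition $\cP$ of an $n$-element universe $U$ into at most $k$ clusters. A \emph{weak subset query} on $S\subseteq U$ returns $\countq(S,\cP)$, the number of clusters that meet $S$. A \emph{strong subset query} returns the restriction of $\cP$ to $S$. For $|S|=2$ both are the familiar same-set query, of which $\Theta(nk)$ are necessary and sufficient \cite{RS07,LM22}. Three resources matter: the number of queries, the bound $s$ on their size, and the number $r$ of rounds in which they are asked. An algorithm with $r=1$ is \emph{non-adaptive}.

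\paragraph{Learning partitions in one round without randomness.}
With unrestricted size and adaptivity, $O(n)$ weak queries suffice deterministically \cite{CL24}. Black, Lee, Mazumdar and Saha \cite{BLMS24} gave randomized non-adaptive algorithms with $O(n\log k(\log k+\log\log n)^2)$ queries, and with $O(n\log\log n)$ queries for constant $k$. Their first open question asks for either a linear algorithm or a superlinear lower bound, and they point out that it is open even for deterministic algorithms. Black, Mazumdar and Saha \cite{BMS25} then showed that $\Ot(n^2/s^2)$ randomized non-adaptive weak queries suffice for $s\le\sqrt n$. This is optimal even for strong queries.

These algorithms depend on their randomness. A large query is useless if it meets all the relevant clusters, and a partition chosen with knowledge of the queries can arrange this. To our knowledge, the deterministic non-adaptive complexity was only known to lie between $\Omega(n+n^2/s^2)$ and the trivial $\binom n2$. We determine it up to a constant factor for all $s\le n/\log^2n$, and up to a factor $\log n$ for larger $s$.

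\paragraph{Weak and strong queries over several rounds.}
Throughout, $\eps=1/(2^r-1)$. For constant $r$, the deterministic complexity of strong queries is $\Theta(n^{1+\eps}k^{1-\eps}/s^2+n/s)$ when $k\ge r+2$ \cite{BMS25}. That paper also gives a \emph{randomized} algorithm with $\Ot(n^{1+\eps}k^{1-\eps}/s^2+n)$ weak queries. Its lower bound applies only to deterministic algorithms, and Chakrabarty, Dudeja and Saulpic \cite{CDS26} showed that randomized algorithms go far below it: three rounds already give $\Ot(nk/s^2+n)$. The deterministic trade-off for weak queries therefore remained open. We determine it when $k$ is constant and when $k\ge s^3$, and the two answers have different exponents in $s$.

\paragraph{Organization.}
Section~\ref{sec:results} states the results. Section~\ref{sec:lb} proves the lower bounds, Section~\ref{sec:na} gives the non-adaptive algorithms, and Section~\ref{sec:rounds} gives the algorithms with several rounds. The most technical step is the Merging Lemma, which is outlined in Section~\ref{sec:na-overview}.

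\subsection{Results}\label{sec:results}

Queries are weak unless stated otherwise. A $k$-partition has at most $k$ clusters, where $k\le n$. Logarithms are to base $2$, and $\Ot$ hides powers of $\log n$.

\subsubsection{Non-adaptive Algorithms}

\begin{theorem}[Non-adaptive upper bound]\label{thm:na-ub}
For all $n,s\ge2$ there is a family of $O(n^2/s+n\log^2n)$ queries, each of size at most $s$, whose answers determine every partition of $n$ elements.
\end{theorem}

No bound on $k$ is needed. For unrestricted size and $k=n^{\Omega(1)}$, the theorem also improves on the \emph{randomized} bound of \cite{BLMS24}, which is then $O(n\log^3n)$.

\begin{theorem}[Non-adaptive lower bound]\label{thm:na-lb}
If the answers to $q$ queries of size at most $s$ determine every $3$-partition of $n\ge4$ elements, then
\[
q\ \ge\ \max\Big(\frac{n(n-1)}{s},\ \frac{n(\lfloor\log n\rfloor-1)}{6}\Big).
\]
\end{theorem}

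\begin{corollary}
For all $k\ge3$ and $2\le s\le n/\log^2n$, the deterministic non-adaptive query complexity of learning a $k$-partition is $\Theta(n^2/s)$.
\end{corollary}

Randomness thus helps polynomially. For $s=\sqrt n$ the deterministic complexity is $\Theta(n^{3/2})$, while the randomized one is $\Ot(n)$. The family in Theorem~\ref{thm:na-ub} comes from the probabilistic method. At the price of more logarithmic factors, it can be made explicit and efficiently decodable.

\begin{theorem}[Polynomial-time algorithm]\label{thm:explicit}
For $2\le s\le n$, a deterministic non-adaptive polynomial-time algorithm learns every partition with $\Ot(n^2/s)$ queries of size at most $s$.
\end{theorem}

\subsubsection{Algorithms with Several Rounds}

\begin{theorem}[$r$-round lower bound]\label{thm:r-lb}
Fix $r\ge2$. For $k\ge r+2$, every deterministic $r$-round algorithm for $k$-partitions with queries of size at most $s$ makes
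\[
\Omega\Big(n+\frac{n^{1+\eps}k^{1-\eps}}{s^2}\cdot\max(1,s/k)^{\eps}\Big)
\]
queries.
\end{theorem}

The last factor is new, and it is absent for strong queries. The next two theorems match this bound at both ends of the range of $k$.

\begin{theorem}[Few clusters]\label{thm:few}
Fix $r\ge2$ and $k\ge r+2$. For all $2\le s\le n$, the deterministic $r$-round complexity of learning a $k$-partition with queries of size at most $s$ is $\Theta(n+n^{1+\eps}/s^{2-\eps})$.
\end{theorem}

For example, two rounds need $\Theta(n+n^{4/3}/s^{5/3})$ weak queries, against $\Theta(n/s+n^{4/3}/s^2)$ strong ones. For $2\le k\le r+1$ the complexity is $\Theta(n)$, since pair queries learn one cluster per round.

\begin{theorem}[Many clusters]\label{thm:many}
A $k$-partition can be learned deterministically with $\Ot(n+n^{1+\eps}k^{1-\eps}/s^2)$ queries of size at most $s$
\begin{enumerate}
\item in $r$ rounds, if $r\ge2$ and $k\ge s^3$;
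\item in $r+1$ rounds, if $r\ge1$ and $k\ge s$.
\end{enumerate}
\end{theorem}

In particular, $\Ot(n)$ queries of size $\sqrt k$ suffice in $O(\log\log n)$ rounds, which derandomizes the corresponding result of \cite{BMS25}. As usual in query complexity, we make no claim about running time outside Theorem~\ref{thm:explicit}.

Two gaps remain. For unrestricted size, the non-adaptive complexity lies between $n\log n$ and $n\log^2n$, and we do not know its exact order. For $r\ge2$, we do not know whether Theorem~\ref{thm:r-lb} is always tight when $k$ grows but stays below $s^3$.

\subsection{Additional Related Work}

Learning a partition by merging pieces, each merge being a hidden matching, is the strategy of the adaptive algorithm of \cite{CL24}, later extended to hypergraph connectivity \cite{CL26}. That algorithm first discards duplicate elements, so that its queries become additive. We cannot discard anything, and must handle all cluster sizes at once. With unrestricted size, \cite{BLMS24} give a deterministic two-round algorithm with $O(n\log k)$ queries.

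Several ingredients have earlier sources. Combining anti-concentration with a union bound is standard in graph reconstruction from additive queries \cite{GK00,CK08}. Our Swap Lemma uses the linear-algebra proof of Lindstr\"om's theorem on subfamilies with equal unions \cite{Lin72}. Summing over densities follows lower bounds for radio broadcast \cite{ABLP91}. The use of dispersers to isolate an element comes from explicit selectors \cite{Ind02,CK05}, and Gram matrices were used for overlapping clusters in \cite{HMMP19}. The recursion on representatives and the first $r-1$ rounds of our adversary are adapted from \cite{BMS25}.

\section{Lower Bounds}\label{sec:lb}

Write $h_A(S)=1$ if $S\cap A\ne\emptyset$, and $h_A(S)=0$ otherwise. Empty clusters are ignored.

\subsection{Proof Overview}

Earlier lower bounds hide a pair of elements that may or may not share a cluster. We instead hide which of two large sets an element belongs to. The two sets are chosen so that every query containing the element meets both or neither. The following lemma says when this is possible.

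\begin{lemma}[Swap Lemma]\label{lem:swap}
Let $\cQ$ be a family of queries and $\cP$ a partition. Let $B_1,B_2,Y$ be disjoint sets with $B_1\cup B_2\neq\emptyset$. Suppose that fewer than $|Y|$ queries meet $Y$ and exactly one of $B_1,B_2$. Then there are disjoint $A_1,A_2\subseteq Y$ with the following property. Remove $A_1\cup A_2\cup B_1\cup B_2$ from the clusters of $\cP$, and add either the clusters $A_1\cup B_1,\,A_2\cup B_2$ or the clusters $A_1\cup B_2,\,A_2\cup B_1$. The two resulting partitions are distinct and give the same answers on $\cQ$.
\end{lemma}

\begin{proof}
There are fewer equations than unknowns, so some nonzero $z\in\mathbb R^Y$ has $\sum_{y\in S\cap Y}z_y=0$ for every query $S$ that meets exactly one of $B_1,B_2$. Let $A_1=\{y:z_y>0\}$ and $A_2=\{y:z_y<0\}$. Each such query meets both of $A_1,A_2$ or neither. Since $h_{A\cup B}=h_A+h_B-h_Ah_B$, the answers of the two partitions differ by
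\[
\pm(h_{A_1}-h_{A_2})(h_{B_1}-h_{B_2}),
\]
which vanishes on $\cQ$. An element of $A_1\cup A_2$ and an element of $B_1\cup B_2$ share a cluster in exactly one of the two partitions, so they are distinct.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:na-lb}}

Apply Lemma~\ref{lem:swap} with $\cP=\{U\}$ and $Y=U\setminus(B_1\cup B_2)$. The partitions it produces have at most three clusters. Hence, for all disjoint $B_1,B_2$ that are not both empty,
\begin{equation}\label{eq:sep}
\#\{S\in\cQ: S\text{ meets exactly one of }B_1,B_2\}\ \ge\ n-|B_1\cup B_2|.
\end{equation}
Taking $B_1=\{x\}$ and $B_2=\emptyset$ shows that every element lies in at least $n-1$ queries. So $qs\ge n(n-1)$.

Next, fix $2\le j\le\lfloor\log n\rfloor$. Independently put each element in $B_1$ with probability $2^{-j}$, in $B_2$ with probability $2^{-j}$, and otherwise in neither. Both sets are empty with probability at most $e^{-2}$. So the left side of \eqref{eq:sep} has expectation at least $n(1-\frac12-e^{-2})\ge n/3$. A given query $S$ is counted with probability
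\[
2\big((1-2^{-j})^{|S|}-(1-2^{-(j-1)})^{|S|}\big).
\]
Summed over $j$, these probabilities telescope to at most $2$. Thus $2q\ge(\lfloor\log n\rfloor-1)n/3$. \qed

\subsection{Proof of Theorem~\ref{thm:r-lb}}

Let $q$ be the worst-case number of queries. There are $2^{n-1}$ partitions into at most two clusters, and a query has at most two possible answers on them, so $q\ge n-1$. A query can be simulated by $\binom s2$ pair queries, so $qs^2=\Omega(nk)$ by the adaptive lower bound for pair queries \cite{RS07,LM22}. Put $\ell=\lfloor(k-3)/(r-1)\rfloor=\Theta(k)$ and $V=Cqs^2/\ell$, where the constant $C\ge4$ is large enough that $V\ge2n$.

\paragraph{The first $r-1$ rounds.}
Let $G_i$ be the graph of all pairs that lie together in some query of the first $i$ rounds. It has at most $qs^2/2$ edges. We answer round $i$ according to a partition $\cP_i$, and maintain a set $W_i$ such that:
\begin{enumerate}
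\item[(a)] $\cP_i$ has at most $1+i\ell$ clusters, and agrees with $\cP_{i-1}$ on every edge of $G_{i-1}$;
\item[(b)] $W_i$ is a union of at most $\ell$ clusters of $\cP_i$, each independent in $G_i$;
\item[(c)] $G_i[W_i]$ has maximum degree less than $\ell$, and $|W_i|\ge|W_{i-1}|^2/V$.
\end{enumerate}
By (a), the answers of earlier rounds remain valid. Start with $\cP_0=\{U\}$ and $W_0=U$.

Given the queries of round $i$, let $w=|W_{i-1}|$, and keep each element of $W_{i-1}$ independently with probability $\rho=2w/V\le1$. Then delete all kept elements that have at least $\ell$ kept neighbors in $G_i$. The expected number deleted is at most $\rho^2qs^2/\ell\le\rho w/2$. So some outcome leaves a set $W_i$ of size at least $\rho w/2$, which gives (c). Color $G_i[W_i]$ properly with $\ell$ colors. Form $\cP_i$ by removing $W_i$ from the clusters of $\cP_{i-1}$ and adding the color classes as new clusters. This gives (b). An edge of $G_{i-1}$ that touches $W_i$ joins different clusters in both $\cP_{i-1}$ and $\cP_i$, and other pairs are unaffected. This gives (a).

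\paragraph{The last round.}
Let $W=W_{r-1}$, so that $|W|\ge V(n/V)^{2^{r-1}}$. Fix $x\in W$ and a color class $D\subseteq W$. Let $Y$ consist of the elements of $D\setminus\{x\}$ that are not adjacent to $x$ in $G_{r-1}$.

At least $|Y|$ queries of the last round contain $x$ and meet $D$. Otherwise, apply Lemma~\ref{lem:swap} to $\cP_{r-1}$ with $B_1=\{x\}$ and $B_2=\emptyset$. It gives two partitions with at most $(r-1)\ell+3\le k$ clusters that the last round does not distinguish. Since $Y\cup\{x\}$ is independent in $G_{r-1}$, both agree with $\cP_{r-1}$ on all edges of $G_{r-1}$. So the earlier rounds do not distinguish them either.

Now sum over $x$ and $D$. A query contains at most $s$ elements and meets at most $\min(s,\ell)$ color classes, so
\[
q\,s\min(s,\ell)\ \ge\ |W|(|W|-\ell).
\]
The left side is also $\Omega(\ell^2)$, because $qs^2=\Omega(nk)$. Hence $|W|^2=O(qs\min(s,\ell))$, that is,
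\[
n^{2^r}V^{2-2^r}=O\big(V\ell\min(1,\ell/s)\big).
\]
This gives $V=\Omega(n^{1+\eps}\ell^{-\eps}\max(1,s/\ell)^\eps)$, and the theorem follows from $q=V\ell/(Cs^2)$. \qed

\section{Non-adaptive Algorithms}\label{sec:na}

We may always enlarge the universe by dummy singleton clusters, since their contribution to each answer is known. We use the Chernoff bound in the form $\Pr[Z\ge t]\le2^{-t}$ for $t\ge6\,\mathbb E Z$, where $Z$ is a sum of independent indicators. A random subset of \emph{density} $p$ contains each element independently with probability $p$.

\subsection{Proof Overview}\label{sec:na-overview}

Split the universe recursively into halves. It is enough to learn the partition of $L\cup R$ when the partitions of $L$ and of $R$ are known. Call the parts of these two partitions \emph{cells}. What remains unknown is a matching between the cells of $L$ and the cells of $R$. The queries must be chosen before the cells are known.

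A uniformly dense random query rarely tests a large cell against a small one. We therefore use different densities on the two sides. Then we take a union bound over all possible differences between two matchings. Such a difference can take $N\log N$ bits to describe, where $N=|L|=|R|$, but we can afford only $O(N)$ queries for each density on one side. The key point is that a difference with a long description involves many cells of similar size. On such a difference, the change in the answer to a query is spread over many values, so each query is worth many bits.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $N$ and $\sigma\ge N^{15/16}$ be powers of two, and let $L,R$ be disjoint sets of size $N$. There is a family of $O(N^2/\sigma+N\log 2N)$ subsets of $L\cup R$, each of size at most $6\sigma$, that distinguishes any two partitions of $L\cup R$ having the same restrictions to $L$ and to $R$.
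\end{lemma}

\subsection{Proof of Theorem~\ref{thm:na-ub}}

First let $m$ and $\sigma\ge m^{15/16}$ be powers of two, and consider the universe $[m]$. Apply Lemma~\ref{lem:merge} to the two halves of every dyadic interval. Two distinct partitions are distinguished by the queries of a minimal dyadic interval on which they differ. The number of queries is
\[
\sum_{N=1,2,4,\dots,m/2}\frac m{2N}\cdot O\Big(\frac{N^2}\sigma+N\log 2N\Big)=O\Big(\frac{m^2}\sigma+m\log^2m\Big).
\]

Now consider general $n$ and $s$. If $s<12$, query all pairs. Otherwise let $\sigma$ be the largest power of two at most $s/6$, and let $m$ be the largest power of two at most $\sigma^{16/15}$. If $n\le m$, pad $n$ to the next power of two and use the family above. If $n>m$, split $U$ into $O(n/m)$ blocks of size at most $m/2$, and use the family above on the union of every two blocks. This determines the relation between every two elements. Since $\log^2m=O(m/\sigma)$, the total is $O((n/m)^2\cdot m^2/\sigma)=O(n^2/s)$. \qed

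\subsection{Merging Two Halves: Proof of Lemma~\ref{lem:merge}}

If $N$ is bounded by a constant, query all pairs. So assume that $N=2^\ell$ is large.

\paragraph{Discrepancies.}
A \emph{discrepancy} is a nonempty simple bipartite graph $H$ with all degrees $1$ or $2$ and a sign $\chi_e=\pm1$ on each edge. Its vertices, called cells, are pairwise disjoint nonempty subsets of $L$ (on one side) and of $R$ (on the other). Define
\[
f_H(S)=\sum_{e=\{A,B\}\in H}\chi_e\,h_A(S)\,h_B(S).
\]
A partition of $L\cup R$ with matching $M$ answers the query $S$ with
\[
\countq(S\cap L)+\countq(S\cap R)-\sum_{\{A,B\}\in M}h_A(S)h_B(S).
\]
So the answers of two partitions as in the lemma differ by $f_H$, where $H$ is the signed symmetric difference of their matchings. It suffices to find a family that \emph{detects} every discrepancy, meaning that $f_H(S)\ne0$ for some query $S$.

A cell $A$ has \emph{class} $v\in\{0,\dots,\ell\}$ if $N2^{-v-1}<|A|\le N2^{-v}$. Give it cost $(v+1)N2^{-v}$, and let $\cost(H)$ be the total cost of the cells of $H$.

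\begin{claim}\label{clm:kraft}
$\sum_H2^{-8\cost(H)}<1/4$, where the sum is over all discrepancies.
\end{claim}

\begin{proof}
Put $x=N2^{-v}\ge1$. There are at most $2(e2^v)^x\le2^{3(v+1)x}$ possible cells of class $v$. Hence $\sum_A2^{-8\cost(A)}\le\sum_{v\geq0}2^{-5(v+1)}=1/31$. A discrepancy is a disjoint union of paths and cycles. It is determined by listing its cells along these components, with one of five symbols for each cell: a signed edge to the next cell, a signed edge closing the current cycle, or the end of a path. So the sum is at most $\sum_{d\ge1}(5/31)^d<1/4$.
\end{proof}

\paragraph{The queries.}
Order $L$. For each level $0\le j\le2\ell+1$, split $L$ into consecutive intervals of length $\min(N,\sigma2^j)$. A \emph{window} is a pair $(j,I)$, where $I$ is an interval of level $j$. There are at most $2N/\sigma+2\ell+2$ windows.

Let $C$ be a large constant. For each window $(j,I)$ and each integer $0\le u\le15\ell/16$, draw $\lceil CN/(u+1)^2\rceil$ independent queries $T\cup Y$, where
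\[
T\subseteq I\text{ has density }2^{-j-1},\qquad Y\subseteq R\text{ has density }2^{u-1}/N.
\]
We say that these queries have \emph{type} $(u,j,I)$. Draw a second such family with the roles of $L$ and $R$ exchanged.

Each window receives $O(N)$ queries, so the total is as claimed. Every query has expected size at most $\sigma$. By the Chernoff bound, with probability at least $1/2$ they all have size at most $6\sigma$. In view of Claim~\ref{clm:kraft}, it remains to prove that for every $H$,
\begin{equation}\label{eq:goal}
\Pr[H\text{ is not detected}]\le2^{-8\cost(H)}.
\end{equation}

\paragraph{The effect of one query.}
For a cell $B\subseteq L$, let $j$ be the largest level at which some interval $I$ has $|B\cap I|\ge2^j$. Level $0$ qualifies, and $j\le\ell$. Fix such an $I$, and call $(j,I)$ the \emph{home} of $B$. For $0\le i\le\ell+1$, let $I_i$ be the interval of level $j+i$ that contains $I$. By the maximality of $j$, for $0\le i\le\ell$,
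\begin{equation}\label{eq:home}
2^j\le|B\cap I_i|\le|B\cap I_{i+1}|<2^{j+i+1}.
\end{equation}
Homes of cells in $R$ are defined symmetrically.

We use the Kolmogorov--Rogozin inequality \cite{Rog61,Ess68} in the following form. There is an absolute constant $K$ such that, if each of $d$ independent integer random variables takes every value with probability at most $1-\gamma$, then their sum takes every value with probability at most $K/\sqrt{d\gamma}$.

\begin{claim}\label{clm:anti}
Suppose $H$ has an induced matching of $d\ge1$ edges whose endpoints in $R$ all have class $v$, and whose endpoints in $L$ all have home $(j,I)$. Let $u\le15v/16$, $0\le i\le\ell$ and $\gamma=2^{u-v-i-5}$. Then a random query $S$ of type $(u,j+i,I_i)$ satisfies
\[
\Pr[f_H(S)=0]\le\min\big(1-\gamma,\ K/\sqrt{d\gamma}\big).
\]
\end{claim}

\begin{proof}
Suppose a random set of density at most $1/2$ contains $\lambda\le1$ elements of a cell in expectation. Then it meets the cell with probability between $\lambda/2$ and $3/4$. For a matching edge $\{A,B\}$ with $A\subseteq R$, this and \eqref{eq:home} give
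\[
2^{u-v-3}\le\Pr[h_A=1]\le3/4,\qquad 2^{-i-2}\le\Pr[h_B=1]\le3/4.
\]
Indicators of different cells are independent. So each of the four values of $(h_A,h_B)$ has probability at least $\gamma$.

Condition on the indicators of all cells outside the matching. Since the matching is induced, $f_H$ becomes a constant plus $d$ independent terms of the form $\pm h_Ah_B+ah_A+bh_B$, with integers $a,b$. No such term is constant on $\{0,1\}^2$, so it takes every value with probability at most $1-\gamma$. Conditioning further on all terms but one gives the first bound. The Kolmogorov--Rogozin inequality gives the second.
\end{proof}

Put $\theta_v=N2^{-v/16}/(v+1)^2$. Consider a single edge of $H$ with an endpoint of class $v$, and apply Claim~\ref{clm:anti} with $d=1$, $i=0$ and $u=\lfloor15v/16\rfloor$. The queries drawn for the home of the other endpoint all fail to detect $H$ with probability at most
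\begin{equation}\label{eq:single}
\exp(-C\theta_v/64).
\end{equation}

\paragraph{Proof of \eqref{eq:goal}.}
Call a class $v$ \emph{heavy} if $H$ has at least $2^{v/2}$ cells of class $v$. The implied constants below do not depend on $C$. In each case we bound the failure probability by $2^{-\Omega(C\cost(H))}$, which proves \eqref{eq:goal} once $C$ is large.

\emph{Case 1: no class is heavy.} Let $v$ be the smallest class that occurs in $H$. Then
\[
\cost(H)\le N\sum_{v'\ge v}(v'+1)2^{-v'/2}=O(\theta_v),
\]
and \eqref{eq:single} suffices.

\emph{Case 2: $v$ is the largest heavy class.} The cells are disjoint, so those of class at most $v$ cost at most $4N(v+1)$ in total. The others cost $O(N)$, as in Case 1. Thus $\cost(H)=O(N(v+1))$. If $v$ is below a suitable absolute constant $v_0$, then \eqref{eq:single} again suffices. So let $v\ge v_0$.

By symmetry, assume that at least $2^{v/2}/2$ cells of class $v$ lie in $R$, and choose one edge at each. Since $H$ has maximum degree $2$, an edge touches or is joined to at most four other edges. So the chosen edges contain an induced matching of size at least $2^{v/2}/10$. Consider the homes of its endpoints in $L$.

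Suppose there are at least $2^{v/4}$ different homes. Different windows have independent queries, so by \eqref{eq:single} the failure probability is at most $\exp(-C2^{v/4}\theta_v/64)$. This suffices because $2^{v/4}\theta_v=\Omega(N(v+1))$.

Otherwise, $d\ge2^{v/4}/10$ of the matching edges share one home $(j,I)$. Consider the types $(u,j+i,I_i)$ with
\[
7v/8\le u\le15v/16,\qquad 0\le i\le v/16.
\]
There are $\Omega(v^2)$ such types, each with at least $CN/(v+1)^2$ queries, so there are $\Omega(CN)$ such queries. For each of them $d\gamma\ge2^{v/16}/320$. By Claim~\ref{clm:anti}, each fails with probability $O(2^{-v/32})$, which is at most $2^{-v/64}$ if $v_0$ is large enough. They all fail with probability $2^{-\Omega(CNv)}$. This completes the proof. \qed

\subsection{A Polynomial-Time Algorithm: Proof of Theorem~\ref{thm:explicit}}

We give an algorithm with $\Ot(n)$ queries of unrestricted size. Running it on the union of every two blocks of size $\lfloor s/2\rfloor$ proves the theorem. As before, it suffices to merge two halves $L,R$ of size $N=2^\ell$ with $\Ot(N)$ queries. The merges are then decoded from the bottom up.

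We use the explicit dispersers of Ta-Shma, Umans and Zuckerman \cite{TUZ07}, whose seed length and entropy loss are logarithmic in the input length. In graph terms, there is an integer $D=\log^{O(1)}(2N)$ with the following property. For every power of two $K\le N$, one can construct in polynomial time a bipartite graph $\Gamma_K$ between $[N]$ and $M\ge K/D$ \emph{buckets}. Its left degrees are at most $D$, and every $K$ elements of $[N]$ have at least $3M/4$ neighbors.

\paragraph{The queries.}
Identify each of $L$ and $R$ with $[N]$. Take every $K$, every $y\in R$, every bucket $\beta\in\Gamma_K(y)$, each of the first $8D^2\ell+1$ primes $p$, and every residue $\rho$ modulo $p$. For each such choice, query $T\cup\{y\}$, where
\[
T=\{x\in L:\ \beta\in\Gamma_K(x),\ x\equiv\rho\ (\mathrm{mod}\ p)\}.
\]
Do the same with $L$ and $R$ exchanged. These are $\Ot(N)$ queries. Once the partition of $L$ is known, so is $\countq(T)$. The \emph{test} $(y,T)$ then reveals whether the cluster of $y$ meets $T$.

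\begin{claim}\label{clm:select}
If $A\subseteq R$, $W\subseteq L$ and $1\le|W|\le2|A|$, then some test $(y,T)$ has $y\in A$ and $|T\cap W|=1$.
\end{claim}

\begin{proof}
Let $K$ be the largest power of two at most $\min(|A|,|W|)$, so that $|W|<4K$. At least $M/2$ buckets of $\Gamma_K$ are adjacent to both $A$ and $W$. At most $4KD$ edges leave $W$, so one of these buckets has between $1$ and $8KD/M\le8D^2$ neighbors in $W$. Let $x$ be one of these neighbors. The product of its distances to the others is at most $N^{8D^2}$, and so has at most $8D^2\ell$ prime divisors. Hence one of our primes separates $x$ from all the others.
\end{proof}

\paragraph{Decoding.}
Initially all cells are undecided. Take a largest undecided cell $A$, say in $R$. Its partner is either $\emptyset$ or an undecided cell of $L$, and all these candidates have size at most $|A|$. The true partner $B$ satisfies the following: for every test $(y,T)$ with $y\in A$, the outcome is $h_B(T)$. No other candidate $B'$ does, by Claim~\ref{clm:select} applied to $W=B\cup B'$. So we find $B$ by checking each candidate, mark $A$ and $B$ as decided, and repeat. This takes polynomial time. \qed

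\section{Low-Round Algorithms}\label{sec:rounds}

As in \cite{BMS25}, each round replaces a block of elements by a few representatives. By Theorem~\ref{thm:na-lb}, learning a block of size $t$ exactly costs $\Omega(t^2/s)$ queries, while our budget is about $t^2/s^2$. We show that this budget still finds a small set that meets every cluster of the block. A \emph{basis} of a set is a subset with exactly one element of each cluster that the set meets.

\subsection{Few Clusters: Proof of Theorem~\ref{thm:few}}

The lower bound is Theorem~\ref{thm:r-lb}. For the upper bound we use the following lemma.

\begin{lemma}\label{lem:gram}
For $t\ge s$ and a set $Z$ of at most $t$ elements, $O(|Z|+|Z|^2/s^2)$ non-adaptive queries of size at most $s$ find a set of at most $k^2$ elements of $Z$ that meets every cluster meeting $Z$.
\end{lemma}

\begin{proof}
Split $Z$ into $O(1+|Z|/s)$ groups of size at most $\lfloor s/2\rfloor$. Query every prefix of every group. The elements at which the count increases form a basis of the group. Also query the union of every two groups.

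Let $z_G\in\{0,1\}^k$ indicate the clusters that meet the group $G$. We learn the Gram matrix of these vectors, since
\[
\langle z_G,z_{G'}\rangle=\countq(G)+\countq(G')-\countq(G\cup G').
\]
Its rows satisfy the same linear relations as the vectors $z_G$. So we can find at most $k$ groups whose vectors span all the $z_G$. Every cluster that meets $Z$ meets one of these groups. Output the union of their bases.
\end{proof}

Let $Q=n+n^{1+\eps}/s^{2-\eps}$, $V=Qs^2$ and $U_0=U$. In round $i<r$, split $U_{i-1}$ into $\lceil|U_{i-1}|/t\rceil$ blocks of size at most $t=\lceil V/|U_{i-1}|\rceil$, and apply Lemma~\ref{lem:gram} to each. This costs $O(Q)$ queries. Let $U_i$ be the union of the outputs. In round $i+1$, we also compare each element of $U_{i-1}$ with the output of its block. These at most $k^2n$ pair queries link it to an element of $U_i$ in the same cluster. In round $r$, we learn the partition of $U_{r-1}$ by Theorem~\ref{thm:na-ub}. The links then give the whole partition.

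It remains to bound the last round. We have $|U_i|\le k^2(|U_{i-1}|^2/V+1)$. Since $k$ and $r$ are fixed, induction gives $|U_i|=O(m_i+1)$, where $m_i=V(n/V)^{2^i}$. From $V\ge n^{1+\eps}s^\eps$ we get $V^{2^r-1}\ge n^{2^r}s$, and hence
\[
m_{r-1}^2=n^{2^r}V^{2-2^r}\le V/s=Qs.
\]
Also $m_{r-1}\le m_1\le n^{1-\eps}$. So the last round costs $O(|U_{r-1}|^2/s+|U_{r-1}|\log^2n)=O(Q)$. \qed

\subsection{Many Clusters: Proof of Theorem~\ref{thm:many}}

If $s=O(\log n)$, the theorem follows from the deterministic $r$-round algorithm of \cite{BMS25}, which uses $8n^{1+\eps}k^{1-\eps}$ pair queries. So assume that $s$ exceeds a large constant times $\log n$.

The \emph{disagreement graph} of two partitions consists of the pairs that share a cluster in exactly one of them. Suppose a query spans exactly one edge $\{x,y\}$ of this graph. By transitivity, one restriction to the query has the cluster $\{x,y\}$, the other has $\{x\}$ and $\{y\}$, and all other clusters coincide. So the query distinguishes the two partitions. The next lemma, proved in Section~\ref{sec:isolate}, supplies such queries.

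\begin{lemma}[Isolation Lemma]\label{lem:isolate}
There is a constant $c\geq4$ such that for $m\geq2$ and $c\log m\le s\le m$, some family of $O((m+m^2/s^2)\log^2m)$ subsets of $[m]$ of size at most $s$ has the following properties. Let $W,X\subseteq[m]$ be disjoint, with $W\neq\emptyset$ and $|X|\le\min(|W|,8m/s)$.
\begin{enumerate}
\item[(a)] If the disagreement graph of two partitions of $W$ has all degrees between $1$ and $4m/s$, then some set in the family avoids $X$ and spans exactly one edge of this graph.
\item[(b)] If $|W\cup X|\le8m/s$ and $\phi:W\to W$ has no fixed point, then some set in the family intersects $W\cup X$ in exactly $\{x,\phi(x)\}$, for some $x\in W$.
\end{enumerate}
\end{lemma}

Part (a), with $X=\emptyset$, shows that $\Ot(m+m^2/s^2)$ queries determine a partition of $m$ elements whose clusters are promised to have size at most $2m/s$. Large clusters are therefore the only obstacle. The following lemma, proved in Section~\ref{sec:almost}, shows that they cause little uncertainty.

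\begin{lemma}[Learning all but a known small set]\label{lem:almost}
Let $t\ge s^3$ and $s\ge c\log t$. For an arbitrary partition of $t$ elements, $O((t^2/s^2)\log^{O(1)}t)$ non-adaptive queries of size at most $s$ determine a set $X$ with $|X|<4s^2$, together with the restriction of the partition to the complement of $X$.
\end{lemma}

Call a set a \emph{bundle} if it has at most $5k$ elements and at most $5k/s$ from each cluster. Pad a union of $g$ bundles to $m=5kg$ elements. Its clusters have size at most $m/s$, so it can be learned in one round with $\Ot(kg+k^2g^2/s^2)$ queries. A basis of the union is again a bundle, since $s\le k$.

Let $\lambda=\lceil(n/k)^\eps\rceil$, $t_i=k\lambda^{2^i-1}$ and $g_i=t_i/t_{i-1}=\lambda^{2^{i-1}}$. After step $i$ we will hold $\lceil n/t_i\rceil$ disjoint bundles, and for every other element we will know a bundle element in the same cluster. In step $i$ we split the bundles into batches of at most $g_i$, learn the union of each batch, and replace the batch by a basis. Since $t_r\ge n$, step $r$ has a single batch and completes the partition.

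Suppose step $i$ starts with $b$ bundles. Then $bk\le2n$. If $b>1$, then also $bg_i\le2ng_i/t_{i-1}=2n\lambda/k$. So, whether or not $b>1$, the step costs
\[
\Ot\big(bk+b\min(b,g_i)k^2/s^2\big)=\Ot\big(n+nk\lambda/s^2\big)=\Ot\big(n+n^{1+\eps}k^{1-\eps}/s^2\big).
\]
We may assume $r=O(\log\log n)$, as further rounds change this bound only by a constant factor. It remains to create the first bundles.

For part 2, use one extra round before step 1. Split $U$ into $\lceil n/k\rceil$ blocks of size at most $k$, and each block into at most $2k/s$ groups of size at most $s$. Learn every group by Theorem~\ref{thm:na-ub}, with $\Ot(n)$ queries in total. The bases of the groups in a block together form a bundle.

For part 1, replace step 1 as follows. Split $U$ into $\lceil n/t_1\rceil$ blocks, padded to size $t_1$, and apply Lemma~\ref{lem:almost} to each. Here $s^3\le t_1\le2n$, and the cost is $\Ot(nt_1/s^2)=\Ot(nk\lambda/s^2)$. In each block, drop the dummy elements and keep $X$ together with a basis of its complement. This set has at most $k+4s^2\le5k$ elements, and at most $4s^2+1\le5k/s$ from each cluster. So it is a bundle, and steps $2,\dots,r$ proceed as above. \qed

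\subsection{Deferred Proofs}

\subsubsection{The Isolation Lemma}\label{sec:isolate}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
Let $p=s/(32m)$, and let $C$ be a large constant. For each $0\le i\le\lceil\log m\rceil$, draw $\lceil C(m+m^2/s^2)\log m\rceil$ random sets of density $p2^{-i}$. If $c$ is large enough, the Chernoff bound shows that with probability at least $1/2$ all of them have size at most $s$. Write $w=|W|$.

For (a), let the graph have $e\ge w/2$ edges. Take the largest of our densities $p'$ with $ep'^2\le1/4$. Then $ep'^2\ge\min(ep^2,1/16)$. Condition on a set of this density containing a given edge. It contains an adjacent edge with probability at most $(8m/s)p'\le1/4$, a disjoint edge with probability at most $ep'^2\le1/4$, and an element of $X$ with probability at most $1/4$. So it succeeds with probability at least $ep'^2/4$.

For (b), there are at least $w/2$ distinct pairs $\{x,\phi(x)\}$. A set of density $p$ succeeds with probability at least $(w/2)p^2(1-p|W\cup X|)\ge3wp^2/8$.

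In both cases the expected number of successful sets is $\Omega(Cw\log m)$. So for large $C$, there is none with probability at most $m^{-8w}$. For a given $w$, there are at most $m^w$ choices of $W$, at most $m^{2w}$ choices of $X$, and at most $2m^{2w}$ choices of the two partitions or of $\phi$. The total failure probability is at most $\sum_{w\ge1}2m^{-3w}<1/2$.
\end{proof}

\subsubsection{Learning All but a Known Small Set}\label{sec:almost}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Take $2\lceil\log t\rceil$ independent random maps from $[t]$ to $[s]$. Let $G$ be the graph that joins two elements if some map gives them the same value. For disjoint sets $A,B$ of size $2s$, one map gives them disjoint images with probability at most
\[
\sum_{J\subseteq[s]}(|J|/s)^{2s}(1-|J|/s)^{2s}\le2^{-3s}.
\]
There are at most $t^{4s}$ such pairs $A,B$. By a union bound and the Chernoff bound, we can fix the maps so that every two disjoint sets of size $2s$ are joined by an edge of $G$, and every fiber of every map has size at most $6t/s$.

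Learn the partition of each fiber by Theorem~\ref{thm:na-ub}. Also ask the queries of Lemma~\ref{lem:isolate} with $m=t$. Since $t\le t^2/s^2$, the total is within the stated bound. Call a partition \emph{consistent} if it agrees with all answers.

\paragraph{Locating the large clusters.}
For each edge of $G$, we know whether its ends share a cluster. Consider the graph of the edges whose ends do, and call a connected component of it a \emph{core} if it has at least $t/s$ elements. There are at most $s$ cores.

In a consistent partition, every cluster $D$ with $|D|>2t/s$ contains a core. Otherwise, its components could be divided into two sets, each of size at least $|D|/4\ge2s$. An edge of $G$ between these sets would join two different components inside one cluster, which is impossible.

For a core $K$, let $X_K$ be the set of elements outside $K$ with no $G$-neighbor in $K$. Since $|K|\ge2s$, we have $|X_K|<2s$. In every consistent partition, the cluster containing $K$ lies inside $K\cup X_K$. Let $X_0=\bigcup_KX_K$, so that $|X_0|<2s^2$.

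Consider the disagreement graph of two consistent partitions, restricted to $[t]\setminus X_0$. Elements of cores are isolated in it. Every other element lies in a cluster of size at most $2t/s$ in both partitions. So its maximum degree is at most $4t/s$.

\paragraph{Bounding the remaining uncertainty.}
Fix a consistent partition $\cP$. For a consistent $\cP'$, let $W(\cP')$ be the set of non-isolated vertices in this restricted disagreement graph of $\cP$ and $\cP'$. We have $|W(\cP')|<2s^2$. Otherwise, Lemma~\ref{lem:isolate}(a) with $X=X_0$ gives a query that spans exactly one disagreeing pair, and this query distinguishes $\cP$ from $\cP'$.

We claim that even the union of all the sets $W(\cP')$ has fewer than $2s^2$ elements. If not, adding these sets one at a time gives a union $W$ of some of them with $2s^2\le|W|<4s^2$. For each $x\in W$, choose $\phi(x)\in W$ such that one of the partitions used disagrees with $\cP$ on $\{x,\phi(x)\}$. Since $|W\cup X_0|\le6s^2\le8t/s$, Lemma~\ref{lem:isolate}(b) gives a query that intersects $W\cup X_0$ in exactly such a pair. The corresponding partition $\cP'$ has $W(\cP')\subseteq W$. So this query spans exactly one pair on which $\cP$ and $\cP'$ disagree, a contradiction.

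Let $X=X_0\cup\bigcup_{\cP'}W(\cP')$. This set can be computed from the answers and has fewer than $4s^2$ elements. All consistent partitions, including the hidden one, agree with $\cP$ outside $X$.
\end{proof}

\end{document}
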